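\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\nnz}{nnz}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Norm}[1]{\Big\|#1\Big\|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{An Elementary Proof of Sublinear Time Low-Rank\\
Approximation for Positive Semidefinite Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Musco and Woodruff proved that, for any $n\times n$ positive semidefinite (PSD)
matrix $A$, a rank-$k$ matrix $B$ with
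$\norm{A-B}_F^2\le(1+\epsilon)\norm{A-A_k}_F^2$ can be found in
$\tilde O(n\cdot\poly(k/\epsilon))$ time. We give a short, self-contained proof
of their theorem, including its query and runtime bounds. The proof rests on one
symmetry argument and the formula for the variance of a sample mean. It uses no
ridge leverage scores, projection-cost preserving sketches, sketched regression,
or matrix concentration. Our algorithm reads
$O(nk\log n+nk/\epsilon+k^2/\epsilon^4)$ entries, and its output is PSD. It also
yields a relative-error estimate of $\norm{A-A_k}_F^2$ in time nearly linear in
$n$, which Musco and Woodruff posed as an open problem.
\end{abstract}

\section{Introduction}

In the low-rank approximation problem we are given $A\in\R^{n\times n}$, a rank
$1\le k<n$, and an accuracy $0<\epsilon<1$. The goal is to output the factors of
a matrix $B$ of rank at most $k$ such that
\begin{equation}\label{eq:goal}
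\norm{A-B}_F^2\le(1+\epsilon)\norm{A-A_k}_F^2,
\end{equation}
where $A_k$ is a best rank-$k$ approximation of $A$. Frieze, Kannan, and Vempala
\cite{FKV04} obtained additive error $\epsilon\norm{A}_F^2$ by sampling columns
in proportion to their squared lengths. Deshpande, Rademacher, Vempala, and Wang
\cite{DRVW06} showed that this error falls geometrically if the sampling is
repeated on the residual. Clarkson and Woodruff \cite{CW13} achieved
\eqref{eq:goal} in $O(\nnz(A))+\tilde O(n\cdot\poly(k/\epsilon))$ time, where
$\nnz(A)$ counts the nonzero entries. For general matrices, reading most of the
input is unavoidable, as any unread entry might be huge.

\subsection{Sublinear Time Algorithms for PSD Matrices}

A PSD matrix satisfies $A_{ij}^2\le A_{ii}A_{jj}$, so its diagonal shows where
large entries can occur. Musco and Woodruff \cite[Theorem 9]{MW17} proved that
for PSD $A$ one can achieve \eqref{eq:goal}, with probability $9/10$, using
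\begin{equation}\label{eq:mw}
\begin{aligned}
&O\big(nk\log^2n/\epsilon^{2.5}+\sqrt n\,k^{1.5}\log^2n\cdot\poly(1/\epsilon)\big)
&&\text{entries of $A$, and}\\
&\tilde O\big(nk^{\omega-1}/\epsilon^{2(\omega-1)}
+\sqrt n\,k^{\omega-.5}\cdot\poly(1/\epsilon)\big)&&\text{time.}
\end{aligned}
\end{equation}
Here $\omega$ is the matrix multiplication exponent and $\tilde O$ hides
logarithmic factors. Their proof estimates the ridge leverage scores of $A^{1/2}$
by the recursion of \cite{MM17}. It then establishes three projection-cost
preservation guarantees, runs an input-sparsity time spectral approximation
algorithm on a submatrix, and lifts the result to $A$ through a chain of sketched
regressions.

Bakshi, Chepurko, and Woodruff \cite{BCW20} improve the query bound to
$\tilde O(nk/\epsilon)$. Their proof builds on the sketches of \cite{MW17} and
adds an analysis of regression in the spectral norm. These are the two proofs of
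the theorem that we know. Recently, Bhattacharjee, Epperly, Musco, and Tian
\cite{BEMT26} gave a much simpler algorithm, based on drawing a length-squared
sample from a PSD matrix with $O(n)$ expected queries. It achieves additive error
$\epsilon\norm{A}_F^2$, which does not imply \eqref{eq:goal}.

\subsection{Our Results}

We show that length-squared sampling suffices for relative error.
Theorem~\ref{thm:main} achieves \eqref{eq:goal} for every PSD matrix within both
bounds of \eqref{eq:mw}, by a different algorithm from that of \cite{MW17}. We
assume only standard linear algebra and elementary probability, and invoke no
result from the randomized algorithms literature.

Table~\ref{tab} compares the costs. When $\epsilon\le1/\log n$ and
$n\ge k/\epsilon^3$, our query bound matches the $\Omega(nk/\epsilon)$ lower
bound of \cite{MW17} up to a constant. When $n$ is much smaller than
$k/\epsilon^3$, it is still within \eqref{eq:mw}, but the bound of \cite{BCW20}
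is better. The proof also shows how to estimate $\norm{A-A_k}_F^2$
(Corollary~\ref{cor:cost}), a problem left open in \cite{MW17,BCW20}.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Source}&\textbf{Entries Read}&\textbf{Runtime}&\textbf{Error}\\\hline
\cite{MW17}&$O(nk\log^2n/\epsilon^{2.5})$&$\tilde O(n(k/\epsilon^2)^{\omega-1})$&relative\\\hline
\cite{BCW20}&$\tilde O(nk/\epsilon)$&$\tilde O(n(k/\epsilon)^{\omega-1})$&relative\\\hline
\cite{BEMT26}&$O(nk/\epsilon^2)$&$O(nk^2/\epsilon^4)$&additive\\\hline
Theorem~\ref{thm:main}&$O(nk\log n+nk/\epsilon+k^2/\epsilon^4)$&
$\tilde O(n(k/\epsilon)^{\omega-1}+k^\omega/\epsilon^{\omega+2})$&relative\\\hline
\end{tabular}
\caption{Frobenius norm low-rank approximation of PSD matrices. The first row
shows only the terms of \eqref{eq:mw} that are linear in $n$.}\label{tab}
\end{table}

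\subsection{Algorithm Overview}

We maintain a rank-$k$ approximation $B$ and improve it in rounds. Each round
samples columns according to the squared column lengths of the residual $E=A-B$,
adds them to the span of $B$, and truncates back to rank $k$. This is the adaptive
sampling scheme of \cite{DRVW06}; for truncation between rounds see
\cite{PMD15}. The task is to carry out a round without reading $E$.

If $E$ were PSD, we could locate its large entries as in \cite{BEMT26}, using
$E_{ij}^2\le E_{ii}E_{jj}$ and $\tr(E)\le\sqrt n\norm{E}_F$. The residual is
generally indefinite. Our main observation is that a substitute for its diagonal
is easy to compute. Suppose we know one low-rank matrix $L$ such that $A-L$ is PSD
with trace $O(\sqrt n)\norm{A-A_k}_F$. Then $E=(A-L)+(L-B)$ is a PSD matrix of
small trace plus a matrix we know explicitly. From this we get, for \emph{every}
symmetric rank-$k$ matrix $B$, weights $w_i$ with
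\[
E_{ij}^2\le w_iw_j\qquad\text{and}\qquad\sum_iw_i=O(\sqrt n)\norm{E}_F .
\]
The requirement on $L$ is weak enough that repeated uniform sampling meets it.

We sample entries of $E$ by these weights to estimate its column lengths. Such
estimates have been used under incoherence or metric assumptions
\cite{KS14,BW18}. Ours are individually poor, and most may be zero. However, the
argument of \cite{FKV04} needs only one matrix-valued sum of them to be accurate,
and we can bound its variance directly. The same variance bound handles the
truncation step.

\subsection{Open Questions}

It would be interesting to remove the terms $nk\log n$ and $k^2/\epsilon^4$, and
so match the lower bound up to a constant for all parameters. We also do not know
whether the spectral norm guarantee of \cite{MW17} can be obtained, at the cost
stated there, by an equally elementary argument.

\subsection{Paper Outline}

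\noindent\textbf{Section~\ref{sec:residual}: Bounding the Residual.} We construct
$L$ and the weights $w_i$.

\smallskip
\noindent\textbf{Section~\ref{sec:block}: Block Sampling.} We prove the variance
bound.

\smallskip
\noindent\textbf{Section~\ref{sec:full}: Full Algorithm.} We state the algorithm
and prove the main theorem.

\smallskip
\noindent\textbf{Section~\ref{sec:cost}: Estimating the Optimal Error.} We
estimate $\norm{A-A_k}_F^2$.

\paragraph{Conventions.} From now on $A$ is PSD. We write $A_k=AVV^T$, where
$V\in\R^{n\times k}$ holds $k$ top orthonormal eigenvectors. The tail $T=A-A_k$
is PSD, and $\opt=\norm{T}_F$. For index lists $I,J$, possibly with repeats,
$A_{IJ}$ is the corresponding submatrix, and $*$ stands for all indices. The
nuclear norm is $\norm{\cdot}_*$. As in \cite{MW17}, we use exact arithmetic and
charge $\tilde O(nd^{\omega-1})$ time for the singular value decomposition of an
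$n\times d$ matrix. The same cost covers orthonormal bases, pseudoinverses, and
the eigendecomposition of a symmetric matrix given by $n\times d$ factors.
Low-rank matrices are always stored in factored form.

\section{Bounding the Residual}\label{sec:residual}

Let $x_1,\dots,x_n$ be the columns of $A^{1/2}$, so that $A_{ij}=x_i^Tx_j$. For a
list $J$, let $P_J$ be the orthogonal projection onto the span of
$\{x_j:j\in J\}$. The squared distance from $x_i$ to this span is
\[
r_J(i)=A_{ii}-A_{iJ}A_{JJ}^+A_{Ji}.
\]
The Nystr\"om approximation $L=A_{*J}A_{JJ}^+A_{J*}=A^{1/2}P_JA^{1/2}$ satisfies
$0\preceq L\preceq A$ and $\tr(A-L)=\sum_ir_J(i)$.

To make this trace small, we sample uniformly, discard the indices that are best
approximated, and repeat. This scheme comes from work on column subset selection
\cite{CGKLPW17,SWZ19}. The symmetry argument below is in the spirit of those
papers and of \cite{CLMMPS15}.

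\begin{lemma}[Uniform Sampling Covers Half]\label{lem:half}
Let $U\subseteq[n]$ have size $m\ge1$, and let $J$ be a list of $16k$ independent
uniform samples from $U$. With probability at least $1/2$, the
$\lceil m/2\rceil$ smallest values of $r_J(i)$, $i\in U$, sum to at most
$16\sqrt m\cdot\opt$.
\end{lemma}
\begin{proof}
For $i\in U$, let $K$ be the list $J$ followed by $i$, of length $t=16k+1$. Let
$\Pi\in\R^{t\times t}$ be the orthogonal projection onto the null space of
$(A_k)_{KK}$. Since $\tr(I-\Pi)\le k$, at most $2k$ diagonal entries of $\Pi$ are
below $1/2$. Call $i$ \emph{good} if $\Pi_{tt}\ge1/2$, and \emph{bad} otherwise.
For good $i$, the vector $y=\Pi e_t/\Pi_{tt}$ has last coordinate $1$, so
\[
r_J(i)\le\Norm{\sum_{a=1}^ty_ax_{K_a}}_2^2=y^TA_{KK}y=y^TT_{KK}y
\le4(\Pi T_{KK}\Pi)_{tt}.
\]
Now let $i$ be uniform in $U$. The entries of $K$ are then i.i.d., so the last
position is distributed like any other. Hence $\Pr[i\text{ is bad}]\le2k/t\le1/8$
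and, as $T_{KK}$ is PSD,
\[
\E(\Pi T_{KK}\Pi)_{tt}=\frac1t\E\tr(\Pi T_{KK}\Pi)\le\frac1t\E\tr(T_{KK})
=\frac1m\sum_{j\in U}T_{jj}\le\frac{\opt}{\sqrt m}.
\]
Thus, in expectation over $J$, there are at most $m/8$ bad indices, and the sum
of $r_J(i)$ over good indices is at most $4\sqrt m\cdot\opt$. By Markov's
inequality, with probability at least $1/2$ neither quantity exceeds four times
its bound. In that case at least $\lceil m/2\rceil$ indices are good, and their
values sum to at most $16\sqrt m\cdot\opt$.
\end{proof}

\begin{lemma}[Coarse Approximation]\label{lem:coarse}
With $O(nk\log n)$ queries and $\tilde O(nk^{\omega-1})$ time, one can compute a
matrix $L$ of rank $O(k\log n)$ such that $0\preceq L\preceq A$ and, with
probability at least $99/100$,
\begin{equation}\label{eq:trace}
\tr(A-L)\le55\sqrt n\cdot\opt.
\end{equation}
\end{lemma}
\begin{proof}
Start with $U=[n]$. While $U$ is nonempty, draw $\lceil\log_2(100n)\rceil$
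independent lists as in Lemma~\ref{lem:half}. Keep the list for which the sum in
that lemma is smallest, and delete from $U$ the $\lceil|U|/2\rceil$ indices in
that sum. At the end, let $J$ be the union of the kept lists and $L$ its
Nystr\"om approximation.

In stage $a=0,1,\dots$ we have $|U|\le n/2^a$, so there are at most
$1+\log_2n\le n$ stages. In each, the kept list violates the bound of
Lemma~\ref{lem:half} with probability at most $1/(100n)$. Enlarging a list can
only decrease the distances. So if no violation occurs,
\[
\tr(A-L)=\sum_ir_J(i)\le16\sum_{a\ge0}\sqrt{n/2^a}\cdot\opt\le55\sqrt n\cdot\opt.
\]
Testing one list takes $O(|U|k)$ queries, for a total of $O(nk\log n)$. Reading
$A_{*J}$ takes $O(nk\log n)$ more. Each of the $O(\log^2n)$ tests takes
$\tilde O(nk^{\omega-1})$ time, as does factoring $L$.
\end{proof}

We compute $L$ once. It then controls the entries of every residual that we meet.

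\begin{lemma}[Residual Entry Bound]\label{lem:weights}
Given $L$ from Lemma~\ref{lem:coarse} and a symmetric matrix $B$ of rank at most
$k$, let $E=A-B$. In $\tilde O(nk^{\omega-1})$ time, reading only the diagonal of
$A$, one can compute a probability distribution $p$ on $[n]$ such that, if
\eqref{eq:trace} holds, then for all $i,j$,
\begin{equation}\label{eq:p}
p_i\ge\frac1{2n}\qquad\text{and}\qquad
\frac{E_{ij}^2}{p_ip_j}\le C_0\,n\norm{E}_F^2,\qquad\text{where }C_0=222^2.
\end{equation}
\end{lemma}
\begin{proof}
Split $L-B=D^+-D^-$ into its positive and negative parts by an
eigendecomposition. Then $E=G-D^-$, where both $G=A-L+D^+$ and $D^-$ are PSD. Set
$w_i=G_{ii}+D^-_{ii}$. By Cauchy--Schwarz,
\[
|E_{ij}|\le\sqrt{G_{ii}G_{jj}}+\sqrt{D^-_{ii}D^-_{jj}}\le\sqrt{w_iw_j}.
\]
Since $L-B=E-(A-L)$, $\norm{E}_*\le\sqrt n\norm{E}_F$, and $\opt\le\norm{E}_F$,
the total weight is
\[
W=\sum_iw_i=\tr(A-L)+\norm{L-B}_*\le2\tr(A-L)+\norm{E}_*\le111\sqrt n\norm{E}_F.
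\]
Take $p_i=\frac{w_i}{2W}+\frac1{2n}$, so that $E_{ij}^2\le4W^2p_ip_j$. If $W=0$,
then $E=0$ and we take $p$ uniform.
\end{proof}

\section{Block Sampling}\label{sec:block}

Let $i_1,\dots,i_b$ be independent samples from a distribution $p$ on $[n]$, and
call $u=\frac1b\sum_{a=1}^be_{i_a}/p_{i_a}$ their \emph{weight vector}. Let
$h_1,\dots,h_n$ be matrices of a common size, with $h_i=0$ whenever $p_i=0$. Then
$\sum_iu_ih_i$ is the average of $b$ independent unbiased estimates of
$\sum_ih_i$, so its variance is
\begin{equation}\label{eq:var}
\E\Norm{\sum_i(u_i-1)h_i}_F^2
=\E\Norm{\sum_iu_ih_i}_F^2-\Norm{\sum_ih_i}_F^2
\le\frac1b\sum_i\frac{\norm{h_i}_F^2}{p_i}.
\end{equation}
Here and below, $0/0$ is read as $0$.

We need a version of \eqref{eq:var} for sums over the entries of a matrix.
Independent entries would suffice for our query bound. We sample them in square
blocks only so that they can be processed by fast matrix multiplication.

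\begin{definition}[Block Sample]
A $(p,b,g)$-block sample $\Omega\in\R^{n\times n}$ is the average of $g$
independent copies of $u(u')^T$, where $u$ and $u'$ are independent weight vectors,
each of $b$ samples from $p$. Its nonzero entries lie in $g$ submatrices of size
at most $b\times b$.
\end{definition}

The next bound is a form of the classical variance formula for $U$-statistics
\cite{Hoe48}.

\begin{lemma}[Block Sampling Variance]\label{lem:block}
Let $\Omega$ be a $(p,b,g)$-block sample. Let $f_{ij}$ be matrices of a common
size, with $f_{ij}=0$ whenever $p_ip_j=0$. Then $\sum_{i,j}\Omega_{ij}f_{ij}$ has
mean $\sum_{i,j}f_{ij}$, and
\[
\E\Norm{\sum_{i,j}(\Omega_{ij}-1)f_{ij}}_F^2\le
\frac1{gb}\sum_j\frac{\norm{\sum_if_{ij}}_F^2}{p_j}
+\frac1{gb}\sum_i\frac{\norm{\sum_jf_{ij}}_F^2}{p_i}
+\frac1{gb^2}\sum_{i,j}\frac{\norm{f_{ij}}_F^2}{p_ip_j}.
\]
\end{lemma}
\begin{proof}
The mean is correct because $\E u_iu'_j=1$ whenever $p_ip_j>0$. Averaging divides
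the variance by $g$, so assume $g=1$. For fixed $u'$, \eqref{eq:var} with
$h_i=\sum_ju'_jf_{ij}$ gives
\[
\E_u\Norm{\sum_{i,j}u_iu'_jf_{ij}}_F^2\le\Norm{\sum_ju'_j\sum_if_{ij}}_F^2
+\frac1b\sum_i\frac1{p_i}\Norm{\sum_ju'_jf_{ij}}_F^2.
\]
Take the expectation over $u'$, apply \eqref{eq:var} to each squared norm on the
right, and subtract $\norm{\sum_{i,j}f_{ij}}_F^2$ from both sides.
\end{proof}

\section{Full Low-Rank Approximation Algorithm}\label{sec:full}

A round of the algorithm has two halves. Steps 2--3 find a subspace that nearly
contains $A_k$. Steps 4--5 estimate $A$ inside that subspace and truncate to rank
$k$. Below, $c\in(0,1)$ is a small absolute constant and $\circ$ is the entrywise
product.

\paragraph{Algorithm 1.}\textbf{PSD Low-Rank Approximation by Adaptive Sampling}
\begin{enumerate}
\item Compute $L$ by Lemma~\ref{lem:coarse} and set $B=L_k$. Run Steps 2--5 for
$\lceil\log_2(111\sqrt n)\rceil$ rounds with $\eta=c$, then for one round with
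$\eta=c\epsilon$. Return $B$.
\item Write $E=A-B$ (this matrix is never formed) and compute $p$ by
Lemma~\ref{lem:weights}. Draw a $(p,k,\lceil\frac n{\eta k}\rceil)$-block sample
$\Omega$, and set $\tilde\ell_j=\sum_i\Omega_{ij}E_{ij}^2$ for all $j$.
\item Sample $s=\lceil k/\eta\rceil$ columns of $A$ independently, with
probabilities proportional to $\tilde\ell_j$ (none if all $\tilde\ell_j$ are
zero). Let $d=\min(n,k+s)$. Compute $Q\in\R^{n\times d}$ with orthonormal columns
whose span contains the sampled columns and the columns of $B$.
\item Let $q_i^T$ be the $i$th row of $Q$ and set $p'_i=\norm{q_i}_2^2/d$. Draw a
$(p',d,\lceil1/\eta^2\rceil)$-block sample $\Omega'$, and set
$\tilde H=Q^T(B+\Omega'\circ E)Q$.
\item Let $X$ be a PSD matrix of rank at most $k$ that minimizes
$\norm{\tilde H-X}_F$. Replace $B$ by $B'=QXQ^T$.
\end{enumerate}
The matrix $X$ is found by diagonalizing $(\tilde H+\tilde H^T)/2$ and keeping
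those of its $k$ largest eigenvalues that are positive. Throughout, $B$ is PSD of
rank at most $k$ and is stored as $MM^T$ with $M\in\R^{n\times k}$.

\begin{theorem}[Relative Error in Sublinear Time]\label{thm:main}
For any PSD $A\in\R^{n\times n}$, $1\le k<n$, and $0<\epsilon<1$, Algorithm 1
reads $O(nk\log n+nk/\epsilon+k^2/\epsilon^4)$ entries of $A$ and takes
$\tilde O(n(k/\epsilon)^{\omega-1}+k^\omega/\epsilon^{\omega+2})$ time. With
probability at least $9/10$, its output $M\in\R^{n\times k}$ satisfies
\[
\norm{A-MM^T}_F^2\le(1+\epsilon)\norm{A-A_k}_F^2.
\]
\end{theorem}

Since $k^2\le\sqrt n\,k^{1.5}$ and $k^\omega\le\sqrt n\,k^{\omega-.5}$, these
costs are within \eqref{eq:mw}. We prove one lemma for each half of a round. In
both, $B$ is fixed, $L$ is fixed and satisfies \eqref{eq:trace}, and $P=QQ^T$.

\begin{lemma}[Subspace Error]\label{lem:subspace}
Steps 2--3 give $\E\norm{(I-P)A_k}_F=O(\sqrt\eta)\norm{E}_F$.
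\end{lemma}
\begin{proof}
Let $v_j^T$ be the $j$th row of $V$, so that $\norm{v_j}_2\le1$ and
$\sum_j\norm{v_j}_2^2=k$. Let $\ell_j=\norm{E_{*j}}_2^2=\E\tilde\ell_j$ and
$\theta_j=\tilde\ell_j/\ell_j$. Let $u$ be the weight vector of the columns
sampled in Step 3, with $u=0$ if there are none. For the analysis only, consider
\[
EV=\sum_jE_{*j}v_j^T,\qquad Z=\sum_j\theta_jE_{*j}v_j^T,\qquad
\tilde Z=\sum_ju_j\theta_jE_{*j}v_j^T.
\]
The projection $I-P$ annihilates $B$ and the sampled columns of $A$. It therefore
annihilates the sampled columns of $E$, and hence $\tilde Z$. So
\begin{equation}\label{eq:split}
\norm{(I-P)A_k}_F=\norm{(I-P)AV}_F=\norm{(I-P)(EV-\tilde Z)}_F
\le\norm{Z-EV}_F+\norm{\tilde Z-Z}_F.
\end{equation}

\smallskip\noindent\textbf{Entry Sampling Term.} We have
$Z-EV=\sum_{i,j}(\Omega_{ij}-1)f_{ij}$ for
$f_{ij}=(E_{ij}^2/\ell_j)E_{*j}v_j^T$. The column sums are
$\sum_if_{ij}=E_{*j}v_j^T$. The row sums are $\sum_jf_{ij}=ED_iV$, where $D_i$ is
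diagonal with $j$th entry $E_{ij}^2/\ell_j\le1$. Thus
\[
\Norm{\sum_if_{ij}}_F^2\le\ell_j\qquad\text{and}\qquad
\Norm{\sum_jf_{ij}}_F^2\le\norm{ED_i}_F^2=\sum_j\frac{E_{ij}^4}{\ell_j}
\le\sum_jE_{ij}^2.
\]
As $p_i\ge1/(2n)$, the first two sums in Lemma~\ref{lem:block} are each at most
$2n\norm{E}_F^2$. By \eqref{eq:p}, the third is
\[
\sum_{i,j}\frac{E_{ij}^2}{p_ip_j}\cdot\frac{E_{ij}^2}{\ell_j}\norm{v_j}_2^2
\le C_0\,n\norm{E}_F^2\sum_j\norm{v_j}_2^2=C_0\,nk\norm{E}_F^2.
\]
In Step 2, $gb\ge n/\eta$ and $gb^2\ge nk/\eta$. Therefore
$\E\norm{Z-EV}_F^2\le(4+C_0)\eta\norm{E}_F^2$.

\smallskip\noindent\textbf{Column Sampling Term.} Fix $\Omega$ and let
$\Lambda=\sum_j\tilde\ell_j$. Applying \eqref{eq:var} with probabilities
$\tilde\ell_j/\Lambda$ gives
\[
\E\big[\norm{\tilde Z-Z}_F^2\mid\Omega\big]
\le\frac\Lambda s\sum_j\frac{\theta_j^2\ell_j\norm{v_j}_2^2}{\tilde\ell_j}
=\frac\Lambda s\sum_j\theta_j\norm{v_j}_2^2.
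\]
This also holds when $\Lambda=0$, since then $Z=\tilde Z=0$. Take square roots
and average over $\Omega$. Since $\E\Lambda=\norm{E}_F^2$ and $\E\theta_j\le1$,
the Jensen and Cauchy--Schwarz inequalities give
\[
\E\norm{\tilde Z-Z}_F\le\Big(\frac{\E\Lambda}s\Big)^{1/2}
\Big(\E\sum_j\theta_j\norm{v_j}_2^2\Big)^{1/2}
\le\sqrt{k/s}\,\norm{E}_F\le\sqrt\eta\,\norm{E}_F.
\]
Substituting the two bounds into \eqref{eq:split} proves the lemma.
\end{proof}

Looking for an approximation of the form $QXQ^T$ follows \cite{CW17}, and
sampling both sides by the row norms of $Q$ follows \cite{BCW20}. Because we
sample only the residual, a plain unbiased estimate of $Q^TAQ$ can take the place
of sketched regression.

\begin{lemma}[Truncation Error]\label{lem:trunc}
Fix $Q$, and let $H=Q^TAQ$ and $\nu=\norm{\tilde H-H}_F$. Steps 4--5 give
$\E\nu^2\le3\eta^2\norm{E}_F^2$ and
\[
\norm{A-B'}_F^2\le\opt^2+2\norm{(I-P)A_k}_F^2+4\nu\cdot\opt+4\nu^2.
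\]
\end{lemma}
\begin{proof}
We have $\tilde H-H=\sum_{i,j}(\Omega'_{ij}-1)f_{ij}$ for
$f_{ij}=E_{ij}q_iq_j^T$. With $p'_i=\norm{q_i}_2^2/d$, the three sums in
Lemma~\ref{lem:block} are at most $d\norm{Q^TE}_F^2$, $d\norm{EQ}_F^2$, and
$d^2\norm{E}_F^2$. As $b=d$ and $g\ge1/\eta^2$, the first claim follows.

For the second, compare $X$ with $X^*=Q^TA_kQ$, which is PSD of rank at most $k$.
By the choice of $X$,
\[
\norm{H-X}_F\le\nu+\norm{\tilde H-X^*}_F\le2\nu+\norm{H-X^*}_F,
\]
and $\norm{H-X^*}_F=\norm{Q^TTQ}_F\le\opt$. Every $Y\in\R^{d\times d}$ satisfies
the Pythagorean identity
$\norm{A-QYQ^T}_F^2=\norm{A-PAP}_F^2+\norm{H-Y}_F^2$. Using it for $Y=X$ and
$Y=X^*$,
\[
\norm{A-B'}_F^2\le\norm{A-PA_kP}_F^2+4\nu\cdot\opt+4\nu^2.
\]
Finally, $TA_k=0$, and $\tr(T\cdot PA_kP)\ge0$ because both factors are PSD. So
\[
\norm{A-PA_kP}_F^2=\opt^2+\norm{A_k-PA_kP}_F^2-2\tr(TPA_kP)
\le\opt^2+2\norm{(I-P)A_k}_F^2,
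\]
where we used that $A_k-PA_kP$ is the orthogonal sum of $(I-P)A_k$ and
$PA_k(I-P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $L$ satisfying \eqref{eq:trace}. For $B$ of rank at most $k$, define the
excess error $\Delta(B)=(\norm{A-B}_F^2-\opt^2)^{1/2}$. By Lemma~\ref{lem:trunc},
\[
\Delta(B')\le\sqrt2\,\norm{(I-P)A_k}_F+2\sqrt{\nu\cdot\opt}+2\nu.
\]
Take expectations, using Lemma~\ref{lem:subspace}, the bound
$\E\nu\le\sqrt3\,\eta\norm{E}_F$, and $\opt\le\norm{E}_F$. For an absolute
constant $C\ge1$ and any $\eta\le1$, one round gives
\begin{equation}\label{eq:round}
\E[\Delta(B')\mid B]\le C\sqrt\eta\,\norm{A-B}_F
\le C\sqrt\eta\,(\opt+\Delta(B)).
\end{equation}
Set $c=1/(60C)^2$. Since $\norm{A-L}_F\le\tr(A-L)$, the starting point satisfies
\[
\Delta(L_k)\le\norm{A-L_k}_F\le\norm{A-L}_F+\norm{L-A_k}_F
\le2\norm{A-L}_F+\opt\le111\sqrt n\cdot\opt.
\]
For $\eta=c$, the factor $C\sqrt\eta$ in \eqref{eq:round} is below $1/2$. By
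induction, after $a$ rounds $\E\Delta(B)\le\opt+2^{-a}\Delta(L_k)$. So
$\E\Delta(B)\le2\,\opt$ before the last round. After the last round, which has
$\eta=c\epsilon$, we get $\E\Delta(B)\le\sqrt\epsilon\cdot\opt/20$. By Markov's
inequality, $\Delta(B)\le\sqrt\epsilon\cdot\opt$ with probability at least
$19/20$, and this is \eqref{eq:goal}. Including the choice of $L$, both
\eqref{eq:trace} and \eqref{eq:goal} hold with probability at least $94/100$.

We now count the cost of a round, noting that $k\le d=O(k/\eta)$. Step 2 reads
the diagonal and $O(\frac n{\eta k})$ blocks of size $k\times k$. The matching
block of $B=MM^T$ is a product of two $k\times k$ matrices, so this step takes
$O(nk/\eta)$ queries and $\tilde O(nk^{\omega-1}/\eta)$ time. Step 3 reads
$O(nk/\eta)$ entries. Step 4 reads $O(1/\eta^2)$ blocks of size $d\times d$, and
the contribution of each to $\tilde H$ takes $O(1)$ products of $d\times d$
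matrices. Computing $Q$, $Q^TBQ$, $X$, and the new factor $M$ takes
$\tilde O(nd^{\omega-1})$ time. In total, a round uses
\[
O(nk/\eta+k^2/\eta^4)\text{ queries}\qquad\text{and}\qquad
\tilde O\big(n(k/\eta)^{\omega-1}+k^\omega/\eta^{\omega+2}\big)\text{ time}.
\]
Summing over $O(\log n)$ rounds with $\eta=c$ and one with $\eta=c\epsilon$, and
adding the cost of Lemma~\ref{lem:coarse}, gives the stated bounds.
\end{proof}

\section{Estimating the Optimal Error}\label{sec:cost}

Musco and Woodruff observe that $\norm{A-A_k}_F^2$ can be estimated in
$n^{3/2}\poly(k/\epsilon)$ time, and ask for linear dependence on $n$. The case
$k=0$ is solved in \cite{BEMT26}. Lemma~\ref{lem:weights} lets us apply the
estimator of that paper to our final residual.

\begin{corollary}[Error Estimation]\label{cor:cost}
For any PSD $A$, one can estimate $\norm{A-A_k}_F^2$ within a factor
$1\pm\epsilon$, with probability at least $9/10$, at the cost of
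Theorem~\ref{thm:main} plus $O(n/\epsilon^2)$ queries and
$\tilde O(nk/\epsilon^2)$ time.
\end{corollary}
\begin{proof}
Run Algorithm 1 with accuracy $\epsilon/3$, and compute $p$ for the final
residual $E=A-B$. With probability at least $94/100$, \eqref{eq:p} holds and
$\opt^2\le\norm{E}_F^2\le(1+\epsilon/3)\opt^2$. For independent $i,j\sim p$, the
variable $E_{ij}^2/(p_ip_j)$ then has mean $\norm{E}_F^2$ and lies in
$[0,C_0n\norm{E}_F^2]$, so its variance is at most $C_0n\norm{E}_F^4$. By
Chebyshev's inequality, the average of $O(n/\epsilon^2)$ copies is within a factor
$1\pm\epsilon/3$ of $\norm{E}_F^2$ with probability at least $99/100$. Each copy
costs one query and $\tilde O(k)$ time.
\end{proof}

\end{document}
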